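\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\rmd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the diffusion limit for particles\\ in a periodic stochastic acceleration field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many particles on a circle are accelerated by the same random force, which is white in time during one period and then repeats itself. A theorem of Elskens and Pardoux states that, as the mass tends to zero, the momenta converge to independent Brownian motions. We give a new proof. For the first period, It\^o's formula and the conservation of area replace their recurrence analysis and path decomposition. In later periods the state of a particle depends on the noise that is about to drive it, a point which their argument leaves unresolved. We settle it by a local limit theorem and by cutting the period into two independent halves.
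\end{abstract}

\section{Introduction}

A charged particle crossing a broad spectrum of electrostatic waves receives many small kicks, and quasilinear theory predicts that its momentum diffuses. A standard test of this prediction is the Hamiltonian
\begin{equation}\label{ham}
H=\frac{p^2}{2\mathfrak m}+\sum_m A_m\cos(q-mt+\varphi_m),
\end{equation}
with random amplitudes $A_m$ and phases $\varphi_m$. Two features of this model work against a diffusion picture. All particles feel the same field, so their motions are correlated. The field is also periodic in time, so a particle keeps meeting noise that it has met before. The theorem of Elskens and Pardoux \cite{EP} says that, for a Gaussian field, both effects disappear as $\mathfrak m\to0$.

We prove this theorem in its full form, for all times and for any distinct initial data, equal momenta included. Sections \ref{back} and \ref{main} describe the model and state the results. The proof then takes three steps.

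Section \ref{erg} treats the first period in about a page. We apply It\^o's formula to two explicit functions, and use the conservation of area to show that two particles are seldom close in phase space. This replaces the support theorem, the null recurrence argument, the decomposition by stopping times and the exponential martingale inequality used in \cite{EP}. It also gives a rate.

Section \ref{llt} strengthens the convergence of the state at a fixed time to convergence in total variation. Section \ref{close} deduces the theorem for all periods. The two halves of a period are independent, and each of them supplies the other with starting points that have a density. These two steps are longer than the passage of \cite{EP} which they replace, because that passage has a gap, explained in Section \ref{back}. Section \ref{persp} lists some questions left open.

\section{Physical background}\label{back}

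The force derived from \eqref{ham} is a combination of $\sin q$ and $\cos q$ whose coefficients are random Fourier series in time. Take the complex amplitudes to be independent standard Gaussian variables and keep all modes $m\in\ZZ$. The coefficients then become two independent white noises on $[0,2\pi]$, repeated periodically.

B\'enisti and Escande \cite{BE97,BE98} studied \eqref{ham} with equal amplitudes and random phases. They traced diffusion to the fact that a particle responds mainly to the waves whose phase velocity is near its own velocity. Elskens and Pardoux \cite{EP} formulated the Gaussian model as a stochastic differential equation, and reduced independence during the first period to an ergodic property of the relative motion of two particles. Elskens \cite{E12} used their result to treat non-Gaussian fields with a dense spectrum. We know of no other proof of the theorem.

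To go beyond the first period, \cite[Section 7]{EP} regards the states reached at time $2\pi$ as the initial data of additional particles, and applies the first period result to the enlarged family. (We refer to the arXiv version.) These data are functions of the noise that is to drive them, so the martingale argument does not apply to them. Uniformity with respect to deterministic initial data does not help. For instance, out of two fixed starting points, select the one whose particle gains more momentum during $[0,2\pi]$. Its gain converges to the maximum of two independent centred Gaussian variables, which is not centred. One must show that the dynamics makes no such selection.

Several of our ingredients are borrowed. The rescaling, the reduction to the relative motion and the use of Lie brackets in Section \ref{erg} come from \cite{EP}, where the rescaling is credited to \cite{BE97,BE98}. Our correctors are instances of the perturbed test function method \cite{PSV}, and similar averaging over a fast angle is used for chains of rotors \cite{CE}. Approximating a diffusion by a Gaussian variable on a last short time interval is a known way to obtain densities \cite{FP}. Section \ref{close} is close in spirit to a principle from cryptography: composing two independent random permutations which look uniform on fixed inputs gives one which looks uniform on adaptively chosen inputs \cite{MP}.

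\section{Main results}\label{main}

Let $\TT=\RR/2\pi\ZZ$ and $A=1/\mathfrak m$. Let $\pi^{-1/2}(C,S)$ be a standard planar Brownian motion on $[0,2\pi]$, continued to $\RR_+$ with $2\pi$-periodic increments. The stochastic integrals below are defined path by path, by integration by parts, since the positions are $C^1$ in time.

\begin{theorem}[{\cite[Theorem 3.1]{EP}}]\label{thm}
Let $(q_0^{(\nu)},p_0^{(\nu)})$, $1\le\nu\le\cN$, be distinct points of $\TT\times\RR$, and let $(Q^{(\nu)},P^{(\nu)})$ be the solution of
\[
\rmd Q_t=AP_t\,\rmd t,\qquad \rmd P_t=\sin Q_t\,\rmd C_t+\cos Q_t\,\rmd S_t
\]
issued from the $\nu$-th point. As $A\to\infty$, the processes $P^{(\nu)}-p_0^{(\nu)}$ converge jointly in law, in $C(\RR_+,\RR^{\cN})$, to independent Wiener processes with variance $\pi t$.
\end{theorem}

Put $n=\pi^{1/2}A$, $W=\pi^{-1/2}(C,S)$ and $\sigma=(\sin,\cos)$, and divide all momenta by $\pi^{1/2}$. From now on each particle obeys
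\begin{equation}\label{sde}
\rmd Q_t=nP_t\,\rmd t,\qquad \rmd P_t=\sigma(Q_t)\cdot\rmd W_t,
\end{equation}
and the limit to be proved is a standard Brownian motion. The letter $B$ denotes such a motion, of the dimension required, and $c$ denotes constants that may change from line to line.

As in \cite{Su}, equation \eqref{sde} can be solved for any continuous driver $w$ with $w_0=0$. Setting $R=P-\sigma(Q)\cdot w$ turns it into the ordinary differential equation
\[
\dot Q=n\,(R+\sigma(Q)\cdot w),\qquad \dot R=-n\,(\sigma'(Q)\cdot w)\,(R+\sigma(Q)\cdot w).
\]
The right side is smooth in $(Q,R,w)$, has linear growth in $R$, and is divergence free. Hence the solution is global, it is a $C^1$ function of the initial point and of $w$ (in the uniform norm), and the flow preserves area. For a Brownian driver and deterministic initial data it is the It\^o solution. The same holds when $\sigma$ is replaced by the scalar function $\sin$.

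The first period is governed by the relative motion of two particles.

\begin{theorem}[{compare \cite[Theorem 3.2]{EP}}]\label{pair}
Let $\beta$ be a real Brownian motion and let
\[
\rmd U_t=nV_t\,\rmd t,\qquad \rmd V_t=\sin U_t\,\rmd\beta_t,\qquad (U_0,V_0)=(u,v)\notin\pi\ZZ\times\{0\}.
\]
For each $t>0$, $\EE\,|\int_0^t\cos 2U_s\,\rmd s|=O(n^{-1/9})$ as $n\to\infty$. Moreover $V$ converges in law to $v+B/\sqrt2$ in $C(\RR_+,\RR)$.
\end{theorem}

The later periods rest on a local limit theorem. We call \emph{label} a Borel map from a space $C([0,\pi],\RR^k)$ to a finite set which is continuous at almost every Brownian path. We write $\Theta$ for a uniform point of $\TT^k$ independent of $B$.

\begin{theorem}\label{local}
Let $(Q,P)$, with values in $\TT^k\times\RR^k$, describe $k$ particles which obey \eqref{sde} and start from distinct deterministic points. Let $p=P_0$. For every label $\lambda$, as $n\to\infty$,
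\[
\bigl(Q_\pi,\,P_\pi,\,\lambda(P-p)\bigr)\longrightarrow\bigl(\Theta,\,p+B_\pi,\,\lambda(B)\bigr)\quad\text{in total variation.}
\]
\end{theorem}

In Sections \ref{erg} and \ref{llt}, $W$ is an ordinary planar Brownian motion on $\RR_+$. Periodicity enters only in Section \ref{close}.

\section{A change of time scale and an ergodic estimate}\label{erg}

The process $(X_t,Y_t)=(U_{n^{-2/3}t},\,n^{1/3}V_{n^{-2/3}t})$ starts from $(u,n^{1/3}v)$ and solves
\[
\rmd X_t=Y_t\,\rmd t,\qquad \rmd Y_t=\sin X_t\,\rmd B_t .
\]
We regard it as a diffusion on $\TT\times\RR$, with generator $\cA=y\partial_x+\frac12\sin^2x\,\partial_y^2$. Let $E$ be the cylinder $\TT\times\RR$ without the points $(0,0)$ and $(\pi,0)$.

\begin{lemma}\label{dens}
For each compact $J\subset E$ there is $c$ such that $\PP_z((X_s,Y_s)\in N)\le c\,\mathrm{area}(N)$ for all $z\in J$, all $s\ge1$ and all Borel sets $N$.
\end{lemma}

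\begin{proof}
H\"ormander's theorem \cite{Ho} states that the distribution solutions of $(\frac12\cX_1^2+\cX_0)\psi=0$ are smooth wherever the Lie algebra generated by the smooth vector fields $\cX_0,\cX_1$ has full rank. It applies on $O=(-1,1)\times E$ to $\cX_0=y\partial_x-\partial_t$ and $\cX_1=\sin x\,\partial_y$, because
\[
\cX_2=[\cX_1,\cX_0]=\sin x\,\partial_x-y\cos x\,\partial_y,\qquad
[\cX_0,\cX_2]=2y\cos x\,\partial_x+y^2\sin x\,\partial_y .
\]
The solutions in $L^1(O)$ thus form a Banach space of continuous functions, and the closed graph theorem gives $\sup_J|\psi(0,\cdot)|\le c\|\psi\|_{L^1(O)}$. For $0\le f\in C_c^\infty(\TT\times\RR)$, the function $\psi(t,z)=\EE_zf(X_{s+t},Y_{s+t})$ is a solution, by the backward equation. Its norm is $2\int f$, since the flow preserves area.
\end{proof}

\begin{proposition}\label{ergodic}
Fix $z_*\in E$. There is $c$ such that, for all $t\ge1$ and all starting points in $\{z_*\}\cup\{|y|\ge1\}$,
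\[
\EE\Bigl|\int_0^t\cos2X_s\,\rmd s\Bigr|\le c\,t^{5/6}.
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to $h(Y)$, where $h'=\arctan$. Since $\EE|Y_t-Y_0|\le\sqrt t$,
\begin{equation}\label{one}
\EE\int_0^t\frac{\sin^2X_s}{1+Y_s^2}\,\rmd s=2\,\EE[h(Y_t)-h(Y_0)]\le\pi\sqrt t .
\end{equation}
Next take a smooth $\chi:\RR\to[0,1]$ which vanishes near $0$ and equals $1$ for $|y|\ge1$. Put $g(y)=\chi(y)/y$ and $F=\frac12g(y)\sin2x$. Both $F$ and $\partial_yF$ are bounded, so It\^o's formula gives
\begin{equation}\label{two}
\EE\Bigl|\int_0^t\cA F(X_s,Y_s)\,\rmd s\Bigr|\le c\sqrt t .
\end{equation}
Finally, for $0<r\le1$, let $N_r=\{|\sin x|\le r,\ |y|\le1\}$, a set of area at most $cr$. Lemma \ref{dens} with $J=\{z_*\}\cup\{|y|=1\}$ gives
\begin{equation}\label{three}
\EE\int_0^t\mathbf 1_{N_r}(X_s,Y_s)\,\rmd s\le1+crt
\end{equation}
for starting points in $J$. The strong Markov property at the hitting time of $\{|y|=1\}$ extends this to starting points with $|y|>1$.

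Now $\cA F=\chi(y)\cos2x+\frac14g''(y)\sin2x\,\sin^2x$ and $|g''(y)|\le c/(1+y^2)$. Therefore
\[
|\cos2x-\cA F|\le\mathbf 1_{\{|y|\le1\}}+\frac{c\sin^2x}{1+y^2}\le\mathbf 1_{N_r}+\frac c{r^2}\,\frac{\sin^2x}{1+y^2}.
\]
By \eqref{one}--\eqref{three}, the expectation in the statement is at most $c\,(rt+r^{-2}\sqrt t)$. Choose $r=t^{-1/6}$.
\end{proof}

We shall use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It says that continuous martingales in $\RR^k$, issued from $0$, whose bracket matrices converge in probability to $a^2t\,\mathrm{Id}$ for each $t$, converge in law to $aB$.

\begin{proof}[Proof of Theorem \ref{pair}]
If $v=0$, the starting point $(u,n^{1/3}v)$ is a fixed element of $E$. If $v\ne0$, it lies in $\{|y|\ge1\}$ for large $n$. In both cases Proposition \ref{ergodic} applies to
\[
\int_0^t\cos2U_s\,\rmd s=n^{-2/3}\int_0^{n^{2/3}t}\cos2X_s\,\rmd s
\]
and gives the first claim. The second follows because $\langle V\rangle_t=\frac12\int_0^t(1-\cos2U_s)\,\rmd s\to t/2$.
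\end{proof}

\begin{corollary}\label{weak}
For $k$ particles which obey \eqref{sde} and start from distinct deterministic points, $P-P_0$ converges in law to $B$ in $C(\RR_+,\RR^k)$.
\end{corollary}

\begin{proof}
We have $\langle P^i,P^j\rangle_t=\int_0^t\cos(Q^i_s-Q^j_s)\,\rmd s$, which equals $t$ if $i=j$. For $i\ne j$, lift the positions to $\RR$ and put $U=(Q^i-Q^j)/2$, $V=(P^i-P^j)/2$ and $\bar Q=(Q^i+Q^j)/2$. Since $\sigma(Q^i)-\sigma(Q^j)=2\sin U\,\sigma'(\bar Q)$, the pair $(U,V)$ is as in Theorem \ref{pair}, with the Brownian motion $\beta=\int\sigma'(\bar Q)\cdot\rmd W$. So the bracket tends to $0$.
\end{proof}

This proves Theorem \ref{thm} on $[0,2\pi]$.

\section{A local limit theorem for the $k$-particle motion}\label{llt}

We write $\|\mu\|=\sup_{|\phi|\le1}|\int\phi\,\rmd\mu|$, the supremum being over Borel functions, and we compare three kernels on $\TT^k\times\RR^k$. The first, $K_t$, is the transition kernel of the $k$-particle process $Z=(Q,P)$. The second, $G_t$, is the transition kernel of $k$ particles driven by independent noises:
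\begin{equation}\label{G}
G_t\phi(q,p)=\EE\,\phi\bigl(q+ntp+nt^{3/2}\zeta,\ p+t^{1/2}\zeta'\bigr),\qquad(\zeta,\zeta')=\Bigl(\int_0^1B_s\,\rmd s,\ B_1\Bigr).
\end{equation}
The third is $\Gamma_t\phi(p)=\EE\,\phi(\Theta,p+B_t)$, which does not depend on $n$ or $q$. Given $\zeta'$, the vector $nt^{3/2}\zeta$ is Gaussian with covariance $\frac1{12}n^2t^3\,\mathrm{Id}$, so it becomes uniform modulo $2\pi$. Thus, for fixed $t>0$,
\begin{equation}\label{GGamma}
\sup_z\|G_t(z,\cdot)-\Gamma_t(z,\cdot)\|\to0\qquad\text{as }n\to\infty.
\end{equation}

Call $D\subset\RR^k$ \emph{separated} if it is compact and each of its points has pairwise distinct coordinates. Write $\|K\|_D$ for the supremum of $\|K(z,\cdot)\|$ over $z\in\TT^k\times D$. We first compare $K$ and $G$ over a time of order $1/n$, where the noise is a small perturbation of the free motion.

\begin{lemma}\label{short}
If $D$ is separated, then $\lim_{L\to\infty}\limsup_{n\to\infty}\|K_{L/n}-G_{L/n}\|_D=0$.
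\end{lemma}

\begin{proof}
We lift the positions to $\RR$, which can only increase the distance. Let $\Psi(z,w)\in\RR^{2k}$ be the state at time $L$ when $n=1$ and the driver is $w$. Put $\eps=n^{-1/2}$. By Brownian scaling, $K_{L/n}(z,\cdot)$ is the law of $\Psi(z,\eps W)$. By \eqref{G}, $G_{L/n}(z,\cdot)$ is the law of $\Psi(z,0)+\eps\zeta_L$, where $\zeta_L=(L^{3/2}\zeta,L^{1/2}\zeta')$.

The map $\Psi$ is $C^1$. Its derivative $\Lambda_z=\partial_w\Psi(z,0)$ sends $w$ to the $k$ pairs
\[
\Bigl(\int_0^L(L-s)\,\sigma(q_j+sp_j)\cdot\rmd w_s,\ \int_0^L\sigma(q_j+sp_j)\cdot\rmd w_s\Bigr).
\]
Divide the two entries by $L^{3/2}$ and $L^{1/2}$. The covariances between the $i$-th and $j$-th pairs of $\Lambda_zW$ are then
\[
\int_0^1(1-\theta)^m\cos\bigl(q_i-q_j+L\theta(p_i-p_j)\bigr)\,\rmd\theta,\qquad m=0,1,2.
\]
For $i=j$ these are the covariances of $(\zeta_j,\zeta_j')$. For $i\ne j$ they are $O(1/L)$, uniformly for $p\in D$. So the Gaussian vector $\Lambda_zW$ is nondegenerate for large $L$, and its distance to $\zeta_L$ in total variation tends to $0$ as $L\to\infty$, uniformly for $p\in D$.

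Fix a large $L$. By compactness it remains to show that, whenever $z_n\to z$ with momenta in $D$,
\[
\eps^{-1}\bigl(\Psi(z_n,\eps W)-\Psi(z_n,0)\bigr)\longrightarrow\xi:=\Lambda_zW\quad\text{in total variation.}
\]
Gaussian regression gives $W=T\xi+W'$, where $T$ is a linear map with $\Lambda_zT=\mathrm{Id}$, and $W'$ is independent of $\xi$ with $\Lambda_zW'=0$. Condition on $W'$. As $\Psi$ is $C^1$, the maps
\[
a\mapsto\eps^{-1}\bigl(\Psi(z_n,\eps(Ta+W'))-\Psi(z_n,0)\bigr)
\]
converge to the identity of $\RR^{2k}$ locally uniformly, together with their derivatives. The change of variables formula (Lemma \ref{change}) gives the conditional convergence in total variation, and we integrate over $W'$.
\end{proof}

Longer times are reached with a corrector, as in Section \ref{erg}.

\begin{lemma}\label{long}
Let $D$ be separated and let $\tau=\inf\{s:P_s\notin D\}$. There is $c$, depending only on $D$, such that for $0<\delta<t\le1$ and $z\in\TT^k\times D$,
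\[
\|K_{t-\delta}G_\delta(z,\cdot)-G_t(z,\cdot)\|\le\frac c{n\delta}+2\,\PP_z(\tau<t).
\]
\end{lemma}

\begin{proof}
The generators of $G$ and $K$ are
\[
\cL_0=np\cdot\nabla_q+\tfrac12\Delta_p,\qquad\cL=\cL_0+\sum_{i<j}\cos(q_i-q_j)\,\partial_{p_i}\partial_{p_j}.
\]
Let $|\phi|\le1$. For $0\le s\le t-\delta$, put $r=t-s$ and $\psi(s,\cdot)=G_r\phi$, so that $(\partial_s+\cL_0)\psi=0$. In \eqref{G}, a derivative in $q$ or $p$ can be moved onto the Gaussian density of $(\zeta,\zeta')$, at the cost of a factor $(nr^{3/2})^{-1}$ or $r^{-1/2}$ respectively. Hence, for any multi-indices $a$ and $b$,
\begin{equation}\label{deriv}
|\partial_q^a\partial_p^b\psi|\le c_{a,b}\,(nr^{3/2})^{-|a|}\,r^{-|b|/2}.
\end{equation}
Differentiating the equation for $\psi$, we get
\[
(\partial_s+np\cdot\nabla_q)\,\partial_{p_i}\partial_{p_j}\psi
=-\tfrac12\Delta_p\partial_{p_i}\partial_{p_j}\psi-n(\partial_{q_i}\partial_{p_j}+\partial_{q_j}\partial_{p_i})\psi=O(r^{-2}).
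\]
The rest of $\cL$ is of second order in $p$, with bounded coefficients. So, for $p\in D$, the functions $h_{ij}=\partial_{p_i}\partial_{p_j}\psi/(p_i-p_j)$ satisfy $|h_{ij}|\le c/r$ and $|(\partial_s+\cL)h_{ij}|\le c/r^2$. Put
\[
\tilde\psi=\psi-\frac1n\sum_{i<j}\sin(q_i-q_j)\,h_{ij}.
\]
When $np\cdot\nabla_q$ falls on the sines, it cancels $(\partial_s+\cL)\psi$ exactly. Thus, for $p\in D$,
\[
|\tilde\psi-\psi|\le\frac c{nr},\qquad
|(\partial_s+\cL)\tilde\psi|=\frac1n\Bigl|\sum_{i<j}\sin(q_i-q_j)\,(\partial_s+\cL)h_{ij}\Bigr|\le\frac c{nr^2}.
\]
It\^o's formula for $\tilde\psi$, up to the time $\tau'=\tau\wedge(t-\delta)$, gives $|\EE_z\psi(\tau',Z_{\tau'})-\psi(0,z)|\le c/(n\delta)$. Since $|\psi|\le1$, replacing $\tau'$ by $t-\delta$ changes the expectation by at most $2\PP_z(\tau<t)$.
\end{proof}

\begin{proposition}\label{smalltime}
If $D$ is separated, then $\lim_{t\to0}\limsup_{n\to\infty}\|K_t-\Gamma_t\|_D=0$.
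\end{proposition}

\begin{proof}
Let $D'$ be a separated neighbourhood of $D$. Let $e(t)$ be the supremum, over $n$ and over starting points in $\TT^k\times D$, of the probability that $P$ leaves $D'$ before time $t$. Each coordinate of $P$ is a Brownian motion, so $e(t)\to0$ as $t\to0$. With $\delta=L/n<t\le 1$, write
\[
K_t-G_t=K_{t-\delta}(K_\delta-G_\delta)+(K_{t-\delta}G_\delta-G_t).
\]
Lemma \ref{long}, applied to $D'$, gives $\|K_t-G_t\|_D\le\|K_\delta-G_\delta\|_{D'}+c/L+4e(t)$. Let $n\to\infty$, then $L\to\infty$, then $t\to0$, using \eqref{GGamma} and Lemma \ref{short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $F$ be the indicator of a level set of $\lambda$. We must show that
\begin{equation}\label{goal}
\EE[F(P-p)\,\phi(Z_\pi)]\to\EE[F(B)\,\phi(\Theta,p+B_\pi)]\quad\text{uniformly over }|\phi|\le1.
\end{equation}
We can approximate $F$, in $L^1$ of the Wiener measure, by a continuous functional $\tilde F$ with values in $[0,1]$ which depends only on the path up to some time $\pi-\eta_0$, with $0<\eta_0<1$. As $|F-\tilde F|$ is almost everywhere continuous, Corollary \ref{weak} gives $\EE|F-\tilde F|(P-p)\to\EE|F-\tilde F|(B)$. So it suffices to prove \eqref{goal} for $\tilde F$.

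Given $\eps>0$, choose a separated set $D$ whose interior contains $p+B_s$ with probability at least $1-\eps$, for each $s\in[1,\pi]$. By Proposition \ref{smalltime}, choose $\eta<\eta_0$ such that $\limsup_n\|K_\eta-\Gamma_\eta\|_D\le\eps$. Corollary \ref{weak} gives $\limsup_n\PP(P_{\pi-\eta}\notin D)\le\eps$. By the Markov property at time $\pi-\eta$,
\[
\limsup_{n\to\infty}\ \sup_{|\phi|\le1}\bigl|\EE[\tilde F(P-p)\,\phi(Z_\pi)]-\EE[\tilde F(P-p)\,\Gamma_\eta\phi(P_{\pi-\eta})]\bigr|\le3\eps .
\]
The functions $\Gamma_\eta\phi$ are bounded by $1$ and have a common Lipschitz constant. By Corollary \ref{weak} and the Skorokhod representation, the second expectation therefore converges, uniformly in $\phi$, to
\[
\EE[\tilde F(B)\,\Gamma_\eta\phi(p+B_{\pi-\eta})]=\EE[\tilde F(B)\,\phi(\Theta,p+B_\pi)].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{close}

Let $M=(\TT\times\RR)^{\cN}$, and fix a label $\lambda$ on $C([0,\pi],\RR^{\cN})$. For a driver $\omega$ on $[0,\pi]$ and an \emph{input} $x\in M$, run the $\cN$ particles from $x$ and define the \emph{output}
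\[
\Phi_n(\omega,x)=\bigl(Z_\pi,\ \lambda(P-P_0)\bigr).
\]
For $x=(q,p)$, let $\Pi(x,\cdot)$ be the law of $((\Theta,p+B_\pi),\lambda(B))$. Its marginal on $M$ has a density, which we denote by $\gamma(x,\cdot)$.

Let $\omega_1$ and $\omega_2$ be the increments of $W$ on $[0,\pi]$ and on $[\pi,2\pi]$. They are independent Brownian paths, and we put $\omega_{i+2}=\omega_i$. Starting from the given initial state $z_0\in M$, define
\[
o_i=(z_i,\ell_i)=\Phi_n(\omega_i,z_{i-1}),\qquad i\ge1 .
\]
Then $z_i$ is the state of the periodic system at time $i\pi$, and $\ell_i$ is the label of its momentum increments on $[(i-1)\pi,i\pi]$. Let $\mu_i^n$ be the law of $(o_1,\dots,o_i)$. Let $\mu_i$ be the corresponding law for the Markov chain in which $o_j$ is drawn from $\Pi(z_{j-1},\cdot)$. We claim that
\begin{equation}\label{claim}
\|\mu_i^n-\mu_i\|\to0\quad\text{as }n\to\infty,\text{ for every }i.
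\end{equation}

\medskip\noindent\emph{Conditioning a half period.}
A \emph{record} is a finite list $h=(x_1,y_1,\dots,x_{k-1},y_{k-1})$ of inputs and outputs. We define recursively the law $\varrho_n(h,\cdot)$ of a Brownian driver given the record $h$. For the empty record it is the Wiener measure. Let $\kappa_n(h,x;\cdot)$ be the law of $\Phi_n(\omega,x)$ under $\varrho_n(h,\cdot)$, and choose $\varrho_n((h,x,y),\cdot)$ so that, for all $h$ and $x$,
\begin{equation}\label{dis}
\varrho_n(h,\rmd\omega)\,\delta_{\Phi_n(\omega,x)}(\rmd y)=\kappa_n(h,x;\rmd y)\,\varrho_n((h,x,y),\rmd\omega).
\end{equation}
The choice can be made jointly measurable, because a probability kernel into a product of Borel spaces factors into its first marginal and a second probability kernel \cite[Chapter 1]{Ka}. Put
\[
d_n(h,x)=\|\kappa_n(h,x;\cdot)-\Pi(x,\cdot)\|\le2 .
\]

\medskip\noindent\emph{Fixed inputs.}
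Fix $x_1,\dots,x_k\in M$ whose $k\cN$ points are all distinct. Let $\nu_j^n$ be the joint law of the outputs of one Brownian driver at $x_1,\dots,x_j$, and let $\nu_j=\Pi(x_1,\cdot)\otimes\dots\otimes\Pi(x_j,\cdot)$. Theorem \ref{local}, for $j\cN$ particles, says that $\|\nu_j^n-\nu_j\|\to0$. By \eqref{dis}, $\nu_k^n=\nu_{k-1}^n\otimes\kappa_n$. Therefore
\begin{equation}\label{fixed}
\int d_n(h,x_k)\prod_{j<k}\Pi(x_j,\rmd y_j)=\|\nu_{k-1}\otimes\kappa_n-\nu_k\|\le\|\nu_{k-1}-\nu_{k-1}^n\|+\|\nu_k^n-\nu_k\|\to0 .
\end{equation}

\medskip\noindent\emph{The inputs along the orbit.}
Sort the pairs $(z_{j-1},o_j)$, $j<i$, into two records according to the parity of $j$. Given $o_1,\dots,o_{i-1}$, the drivers $\omega_1$ and $\omega_2$ are independent, and the law of each is $\varrho_n$ evaluated at its own record. This follows by induction on $i$. Indeed, the next input $z_{i-1}$ is fixed by the conditioning, and the next output depends on only one of the two drivers. Conditioning on that output updates the law of this driver by \eqref{dis} and leaves the other law unchanged.

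So the conditional law of $o_i$ is $\kappa_n(h_i,z_{i-1};\cdot)$, where $h_i$ is the record with the parity of $i$. Hence
\begin{equation}\label{step}
\|\mu_i^n-\mu_i\|\le\|\mu_{i-1}^n-\mu_{i-1}\|+\int d_n(h_i,z_{i-1})\,\rmd\mu_{i-1}.
\end{equation}
The integral is taken under the limiting chain. In that chain, each output $y_j$ in $h_i$ is separated from the next input $x_{j+1}$ by one step of the other parity. This is the purpose of the two halves. Thus $(h_i,z_{i-1})=(x_1,y_1,\dots,x_{k-1},y_{k-1},x_k)$ has the law
\begin{equation}\label{law}
\alpha(\rmd x_1)\prod_{j<k}\Pi(x_j,\rmd y_j)\,\gamma(\bar y_j,x_{j+1})\,\rmd x_{j+1}.
\end{equation}
Here $\bar y_j$ is the $M$-component of $y_j$, and $\alpha$ is $\delta_{z_0}$ for odd $i$ and $\gamma(z_0,x)\,\rmd x$ for even $i$.

Let $m$ be a probability measure on $M$ with a positive density. The law \eqref{law} does not depend on $n$, and it is absolutely continuous with respect to
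\[
\alpha(\rmd x_1)\,m(\rmd x_2)\cdots m(\rmd x_k)\prod_{j<k}\Pi(x_j,\rmd y_j).
\]
Under this last measure the $k\cN$ input points are almost surely distinct, so $d_n\to0$ in probability, by \eqref{fixed} and dominated convergence. By absolute continuity, $d_n\to0$ in probability under \eqref{law} as well. As $d_n\le2$, the integral in \eqref{step} tends to $0$, and \eqref{claim} follows by induction on $i$.

\medskip\noindent\emph{Conclusion.}
Let $I_1,\dots,I_i\subset C([0,\pi],\RR^{\cN})$ be Borel sets whose boundaries have Wiener measure zero, and take $\lambda=(\mathbf 1_{I_1},\dots,\mathbf 1_{I_i})$. Under $\mu_i$ the labels are independent copies of $\lambda(B)$. So \eqref{claim} gives
\[
\PP\bigl(P_{(j-1)\pi+\cdot}-P_{(j-1)\pi}\in I_j\text{ for all }j\le i\bigr)\longrightarrow\prod_{j\le i}\PP(B\in I_j).
\]
Convergence on products of continuity sets implies weak convergence on a product of separable metric spaces \cite[Theorem 2.8]{Bi}. The momentum increments on the first $i$ half periods therefore converge jointly to independent standard Brownian paths in $\RR^{\cN}$. Concatenation is continuous, so $P-P_0$ converges in law to $B$ in $C([0,i\pi],\RR^{\cN})$. Since $i$ is arbitrary, the convergence holds in $C(\RR_+,\RR^{\cN})$. Multiplying the momenta back by $\pi^{1/2}$ gives Theorem \ref{thm}. \qed

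\section{Perspectives}\label{persp}

The proof gives more than Theorem \ref{thm}. By \eqref{claim}, the states at any finite set of positive multiples of $\pi$ converge in total variation, and the limiting positions are independent, uniform, and independent of the momenta.

Two questions remain. Theorem \ref{pair} bounds the cross variations during the first period by $O(A^{-1/9})$, but our passage to later periods gives no rate. We also keep the number of periods fixed as $A\to\infty$. It would be interesting to know how fast this number may grow with $A$ before the repetition of the field becomes visible.

\appendix
\section{A change of variables}

The following fact is classical, and much more general versions are in \cite{ABP}. We include the proof for completeness.

\begin{lemma}\label{change}
Let $\xi$ be a random vector in $\RR^d$ with a continuous density $\gamma$. Let $f_n:\RR^d\to\RR^d$ be $C^1$ maps which converge to the identity locally uniformly, together with their derivatives. Then $f_n(\xi)\to\xi$ in total variation.
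\end{lemma}

\begin{proof}
Fix $R>0$. For large $n$ and all $|b|\le R$, the map $a\mapsto b+a-f_n(a)$ is a contraction of the ball $\{|a|\le R+1\}$. So $f_n(a)=b$ has exactly one solution $a_n(b)$ in that ball, and $a_n(b)\to b$ uniformly. The law of $f_n(\xi)$ dominates the measure with density
\[
\mathbf 1_{\{|b|\le R\}}\,\gamma(a_n(b))\,|\det f_n'(a_n(b))|^{-1},
\]
and this density converges uniformly to $\mathbf 1_{\{|b|\le R\}}\gamma(b)$. The upper limit of the distance between the two laws is thus at most $2\PP(|\xi|>R)$. Let $R\to\infty$.
\end{proof}

\end{document}
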